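\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cs}{c^\sharp}
\newcommand{\ls}{\lambda^\sharp}

\begin{document}

\title[The speed of the slower predator]{The spreading speed of the slower predator in a system with two predators and one prey}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the invasion of two competing predators into the habitat of a common prey. Ducrot, Giletti, Guo and Shimojo found the speed of the faster predator and asked for that of the slower one. We show that the slower predator always spreads at least at an explicit speed $\cs$, which accounts for nonlocal pulling. This is its exact speed whenever the other two species diffuse at most twice as fast as it does, and also, for any diffusivities, when the linear speeds of the two predators are equal or close. No smallness of the predation rate is required. Finally, we show that the formula does not extend to all parameters: it can fail when the faster predator has a large diffusivity.
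\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the spreading of solutions of the predator-prey system
\begin{align}
u_t&=d_1u_{xx}+uF(u,v,w),\label{u-eq}\\
v_t&=d_2v_{xx}+vG(u,v,w),\label{v-eq}\\
w_t&=d_3w_{xx}+wH(u,v,w),\label{w-eq}
\end{align}
posed for $t>0$ and $x\in\R$, where
\begin{gather*}
F:=r_1(-1-u-kv+aw),\qquad G:=r_2(-1-hu-v+aw),\\
H:=r_3(1-bu-bv-w).
\end{gather*}
The predators $u$ and $v$ compete with each other and feed on the prey $w$. Our standing assumption on the parameters is
\begin{equation}\label{par}
d_i,r_i>0,\qquad a>1,\qquad b>0,\qquad 0<h,k<1.
\end{equation}
The initial data are uniformly continuous, $u_0$ and $v_0$ are nontrivial and compactly supported, and
\begin{equation}\label{ic}
0\le u_0,v_0\le a-1,\qquad 0<\inf_\R w_0\le w_0\le1.
\end{equation}

This is the `two competitors' problem of Ducrot, Giletti, Guo and Shimojo~\cite{DGGS}, who assumed in addition that $w_0\ge 1-2b(a-1)>0$. When the linear speeds of the predators satisfy $c_v^*<c_u^*$, they proved that $u$ spreads with speed $c_u^*$. They also located the front of $v$ between the speeds $c_v^{**}$ and $c_v^*$, where $c_v^{**}$ is its linear speed in the wake of $u$, and gave a sufficient condition for $v$ to be faster than $c_v^{**}$. The existence and value of a spreading speed for $v$ were left open. When $c_v^*=c_u^*$, they obtained the speed of $u+v$, but that of an individual predator only for identical coefficients and ordered initial data.

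The acceleration of a front by a favourable region far ahead of it is called nonlocal pulling. The speed $\cs$ below has the form found for this phenomenon by Holzer and Scheel~\cite{HS}, Girardin and Lam~\cite{GL}, and Lam and Yu~\cite{LY}; see~\cite{LWY} for a survey. The result closest to ours is due to Liu, Liu and Lam~\cite{LLL1}. They determined both speeds in the weak competition system, which corresponds to $b=0$, $w\equiv1$ and has a comparison principle. For three competitors, they obtained bounds which are sharp in certain cases~\cite{LLL2}. Exact speeds for one predator and one prey in a shifting environment were found by Lam and Lee~\cite{LL} and Jin~\cite{Jin}; there the upper bound follows from the inequality $w\le1$ and a scalar comparison. A shifting habitat version of \eqref{u-eq}-\eqref{w-eq} is studied in~\cite{GSW}. To our knowledge, the question of~\cite{DGGS} has remained open.

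The main difficulty is the upper bound. The system has no comparison principle, and nothing ensures that the growth rate of $v$ near its front stays below its value in the wake of $u$. We first show that a front faster than $\cs$ generates an entire solution with a steep exponential tail. We then exclude such solutions by an entropy estimate with a truncated exponential weight. The entropy is the classical Volterra functional, also used in~\cite{DGGS}, but centred here at an \emph{unstable} equilibrium. For related uses of weighted energies and entropies we refer to~\cite{LMN,GS,SX}. Our lower bound combines two known ideas: the optimal paths of Freidlin~\cite{Fr}, and the use of limit solutions to identify the environment seen by a rare species~\cite{DGM,DGGS,DJ}.

The results are stated in Section~\ref{sec:main}. Section~\ref{sec:prelim} contains a persistence lemma, and Section~\ref{sec:entire} deals with entire solutions. The lower and upper bounds on the speeds are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}. Section~\ref{sec:counter} gives the counter-example.

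\section{Main results}\label{sec:main}

\subsection{Some notation}

\subsubsection{Constant equilibria}
Besides $(0,0,0)$ and $(0,0,1)$, the system has the semi-trivial equilibria $(\tilde p,0,\tilde q)$ and $(0,\tilde p,\tilde q)$, where
\[
\tilde p:=\frac{a-1}{1+ab},\qquad \tilde q:=\frac{1+b}{1+ab}.
\]
It also has the co-existence state $(u^*,v^*,w^*)$ given by
\[
\frac{u^*}{1-k}=\frac{v^*}{1-h}=\frac{a-1}{1-hk+ab(2-h-k)},\qquad w^*=\frac{1+u^*+kv^*}{a}.
\]
The growth rates of $v$ ahead of and behind the front of $u$ are
\[
R_+:=G(0,0,1)=r_2(a-1),\qquad R_-:=G(\tilde p,0,\tilde q)=r_2(1-h)\tilde p,
\]
and $0<R_-<R_+$. Note also that $F(0,\tilde p,\tilde q)=r_1(1-k)\tilde p>0$.

\subsubsection{Speeds}
Set
\[
c_u^*:=2\sqrt{d_1r_1(a-1)},\qquad c_v^*:=2\sqrt{d_2R_+},\qquad c_v^{**}:=2\sqrt{d_2R_-}.
\]
Exchanging the predators if necessary, we assume that $c_v^*\le c_u^*$. We define
\begin{equation}\label{csharp}
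\ls:=\min\left\{\sqrt{\frac{R_-}{d_2}},\ \frac{c_u^*}{2d_2}-\sqrt{\frac{R_+-R_-}{d_2}}\right\}>0,\qquad
\cs:=d_2\ls+\frac{R_-}{\ls}.
\end{equation}
Thus $\cs\ge c_v^{**}$, with strict inequality exactly when
\begin{equation}\label{nlp}
c_u^*<c_v^{**}+\sqrt{(c_v^*)^2-(c_v^{**})^2}.
\end{equation}
Expanding the square in
$(c_u^*-2d_2\ls)^2\ge4d_2(R_+-R_-)$ gives
\begin{equation}\label{ident}
\ls(c_u^*-\cs)\le \frac{(c_u^*)^2}{4d_2}-R_+,\quad\text{with equality if \eqref{nlp} holds.}
\end{equation}
In particular $\cs=c_v^*$ when $c_u^*=c_v^*$. As $\ls$ increases with $c_u^*$ in the range \eqref{nlp}, we have $\cs<c_v^*$ when $c_u^*>c_v^*$.

For a given solution, the lower and upper speeds of $v$ are
\begin{align*}
\underline c_v&:=\sup\Big\{c\ge0\ \Big|\ \liminf_{t\to+\infty}\inf_{|x|\le ct}v(t,x)>0\Big\},\\
\overline c_v&:=\inf\Big\{c>0\ \Big|\ \lim_{t\to+\infty}\sup_{|x|\ge ct}v(t,x)=0\Big\}.
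\end{align*}
We say that $v$ \emph{spreads with speed} $c$ if $\underline c_v=\overline c_v=c$, and likewise for $u$.

\subsubsection{Reduced diffusivities}
Let $g(\rho):=\rho-1-\ln\rho$ and
\[
\kappa(\rho):=\frac{g(\rho)}{(\rho-1)^2}=\int_0^1\frac{(1-\tau)\,d\tau}{(1+\tau(\rho-1))^2},\qquad\rho>0.
\]
This function is positive and decreasing, and $\kappa(1)=1/2$. We put
\[
\hat d_1:=\big(1-\kappa(1+ab)\big)d_1,\qquad \hat d_3:=\big(1-\kappa(1/\tilde q)\big)d_3,
\]
so that $d_i/2<\hat d_i<d_i$. Finally, $\beta:=\max\{0,1-2b(a-1)\}$.

\subsection{Our main results}

In all statements, $(u,v,w)$ is a solution of \eqref{u-eq}-\eqref{w-eq} with parameters and initial data as in \eqref{par}-\eqref{ic}, and $c_v^*\le c_u^*$. The first theorem needs no other assumption.

\begin{theorem}\label{th:lower}
The predator $u$ spreads with speed $c_u^*$, and $\cs\le\underline c_v\le\overline c_v\le c_v^*$. Moreover, as $t\to+\infty$, the solution converges
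\begin{itemize}
\item[(i)] to $(0,0,1)$ uniformly in $|x|\ge ct$, for each $c>c_u^*$;
\item[(ii)] to $(\tilde p,0,\tilde q)$ uniformly in $c_1t\le|x|\le c_2t$, if $\overline c_v<c_1<c_2<c_u^*$;
\item[(iii)] to $(u^*,v^*,w^*)$ uniformly in $|x|\le ct$, for each $c\in[0,\cs)$.
\end{itemize}
In particular, if $c_u^*=c_v^*$, then both predators spread with this speed.
\end{theorem}

This settles the case of equal linear speeds. It also shows that \eqref{nlp} alone makes $v$ faster than $c_v^{**}$. We next identify the speed of the slower predator.

\begin{theorem}[Exact speed]\label{th:exact}
Assume that $c_v^*<c_u^*$. If $\max\{d_1,d_3\}\le2d_2$, then $v$ spreads with speed $\cs$.

More generally, if $\lambda\in(0,\ls]$ satisfies
\begin{equation}\label{D}
(\hat d_1-d_2)\lambda^2\le R_-,\qquad(\hat d_3-d_2)\lambda^2\le R_-+2r_3\beta,
\end{equation}
then $\overline c_v\le d_2\lambda+R_-/\lambda$. Hence $v$ spreads with speed $\cs$ as soon as \eqref{D} holds for $\lambda=\ls$.
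\end{theorem}

In this situation, Theorem~\ref{th:lower} gives the limit of the solution along every ray except the two fronts $|x|=\cs t$ and $|x|=c_u^*t$. The ratio $2$ is the one in the linear determinacy condition of Lewis, Li and Weinberger~\cite{LLW} for two competitors. Since $\hat d_i\to d_i/2$ as $b\to0$, condition \eqref{D} covers any given $d_1,d_3<4d_2$ when $b$ is small.

When the linear speeds are close, the diffusivities need not be restricted.

\begin{theorem}\label{th:close}
If $c_v^*<c_u^*$, then $\overline c_v<c_v^*$. Furthermore, for each compact set $\mathcal K$ of parameters satisfying \eqref{par}, there is $\eta>0$ such that $v$ spreads with speed $\cs$ whenever the parameters lie in $\mathcal K$ and $0\le c_u^*-c_v^*\le\eta$.
\end{theorem}

One may then expect $\cs$ to be the speed of $v$ for all parameters. This is false, even under the assumptions of~\cite{DGGS}.

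\begin{theorem}[Failure of the formula]\label{th:counter}
Let $a,h,k,r_1,r_2,d_2$ be given. There exist $b_0,D_0,c_0>0$ such that, for all $b\le b_0$, $d_1\ge D_0$ and all $d_3,r_3$, every solution satisfies
\[
\underline c_v\ge c_0>\cs=c_v^{**}.
\]
\end{theorem}

For two competitors, the failure of linear determinacy is known from~\cite{HH}, and numerical evidence that a large diffusivity of the resident can cause it is given in~\cite{WXZ}.

\begin{remark}
When $c_v^*<c_u^*$, we do not prove that $\underline c_v=\overline c_v$ outside the ranges of Theorems~\ref{th:exact} and~\ref{th:close}. In particular, this remains open in the regime of Theorem~\ref{th:counter}. We also do not know whether a restriction on $d_3$ is necessary. The model with mutations in~\cite{DGGS} is not considered here.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{A priori estimates and limit solutions}

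By scalar comparison, the solution is global, takes its values in $\mathcal B:=[0,a-1]^2\times[0,1]$, and has positive components for $t>0$. Since $G\le R_+$, comparison with exponentials gives, for each $c>0$, a constant $C$ such that
\begin{equation}\label{gauss}
v(t,x)\le C\exp\Big\{-\frac{c}{2d_2}(|x|-ct)-\Big(\frac{c^2}{4d_2}-R_+\Big)t\Big\}.
\end{equation}
Therefore $\overline c_v\le c_v^*$, and in the same way $\overline c_u\le c_u^*$.

By an \emph{entire solution} we mean a solution on $\R^2$ with values in $\mathcal B$. Its derivatives are bounded, and each of its components is either positive or identically zero. Let $\Omega\subset[0,+\infty)\times\R$. By parabolic estimates, if $(t_n,x_n)\in\Omega$ and $t_n\to+\infty$, then a subsequence of $(u,v,w)(\cdot+t_n,\cdot+x_n)$ converges locally uniformly to an entire solution. We call it a \emph{limit along} $\Omega$. Sequences of entire solutions with parameters in a compact set have the same compactness property.

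We say that $z\in\{u,v,w,u+v\}$ \emph{persists in} $\Omega$ if it is bounded below by a positive constant on $\Omega\cap\{t\ge T\}$ for some $T$. Equivalently, $z$ vanishes identically in no limit along $\Omega$. We write $\Omega_c:=\{|x|\le ct\}$.

\begin{lemma}\label{lem:w}
An entire solution with $w\equiv0$ is equal to $(0,0,0)$. For the Cauchy problem, $w$ persists in $[0,+\infty)\times\R$. In particular, every limit satisfies $\inf w>0$.
\end{lemma}

\begin{proof}
If $w\equiv0$, then $u_t\le d_1u_{xx}-r_1u$ on $\R^2$, so that $u\equiv0$. Likewise $v\equiv0$. As $H(0,0,0)>0$, compactness provides $\ep,T>0$ such that $H\ge0$ wherever $t\ge T$ and $w\le\ep$. Moreover $\inf w(T,\cdot)>0$, because $H$ is bounded and $\inf w_0>0$. The maximum principle gives $w\ge\min\{\ep,\inf w(T,\cdot)\}$ for $t\ge T$.
\end{proof}

\subsection{A persistence lemma}

Let $z$ be one of the three components, with diffusivity $d$ and growth rate $K\in\{F,G,H\}$. Given $\ell>0$ and $s\in\R$, define
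\[
I_z^s(t,x):=\int_{-\ell}^{\ell}z(t,x+y)\varphi(y)\,dy,\qquad\varphi(y):=e^{sy/(2d)}\cos\frac{\pi y}{2\ell}.
\]
We also set $I_{u+v}^s:=I_u^s+I_v^s$. We have $d\varphi''-s\varphi'=-\big(\frac{s^2}{4d}+\frac{d\pi^2}{4\ell^2}\big)\varphi$, and the boundary terms in an integration by parts are nonnegative. Hence
\begin{equation}\label{avg}
(\partial_t+s\partial_x)I_z^s(t,x)\ge\Big(\min_{\{t\}\times[x-\ell,x+\ell]}K-\frac{s^2}{4d}-\frac{d\pi^2}{4\ell^2}\Big)I_z^s(t,x).
\end{equation}
Note that $z$ persists in a set if and only if $I_z^s$ is bounded below there by a positive constant for large times.

\begin{lemma}\label{lem:pers}
Let $z\in\{u,v,u+v\}$. Assume that every limit along $\Omega$ in which $z\equiv0$ is equal to a given constant state $E$. Let $s\in\R$ and $\gamma>0$ satisfy
\[
\gamma<F(E)-\frac{s^2}{4d_1}\ \text{ if }z=u,\qquad\gamma<G(E)-\frac{s^2}{4d_2}\ \text{ if }z=v,
\]
and both inequalities if $z=u+v$. Then for each large $\ell$ there are $\ep,T>0$ such that
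\begin{equation}\label{grow}
I_z^s(t_1,x_1)\ge\min\big\{\ep,\ e^{\gamma(t_1-t_0)}I_z^s(t_0,x_0)\big\}
\end{equation}
whenever $T\le t_0\le t_1$, $x_1-x_0=s(t_1-t_0)$, and the segment from $(t_0,x_0)$ to $(t_1,x_1)$ lies in $\Omega$.
\end{lemma}

\begin{proof}
Take $\ell$ so large that the assumed inequalities remain strict after subtracting $d_i\pi^2/(4\ell^2)$ from their right-hand sides. If $(t_n,x_n)\in\Omega$, $t_n\to+\infty$ and $I_z^s(t_n,x_n)\to0$, then $z\equiv0$ in every limit along this sequence. So the solution tends to $E$ uniformly on $\{t_n\}\times[x_n-\ell,x_n+\ell]$. By \eqref{avg}, there are thus $\ep,T>0$ such that $(\partial_t+s\partial_x)I_z^s\ge\gamma I_z^s$ at every point of $\Omega$ where $t\ge T$ and $I_z^s\le\ep$. Along the segment, $I^s_z$ cannot cross the level $\ep$ downwards, and it grows at rate at least $\gamma$ below this level. This proves \eqref{grow}.
\end{proof}

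\begin{corollary}\label{cor:pers}
Let $z\in\{u,v,u+v\}$.
\begin{itemize}
\item[(a)] If the assumptions of Lemma~\ref{lem:pers} hold for some $s$, with $\Omega$ the ray $\{x=st\}$, then $z$ persists on this ray.
\item[(b)] Let $c>0$. If they hold with $s=0$ and $\Omega=\Omega_c$, and if $z$ persists on the rays $\{|x|=ct\}$, then $z$ persists in $\Omega_c$.
\end{itemize}
\end{corollary}

\begin{proof}
For (a), apply \eqref{grow} with $t_0=T$. For (b), join $(t,x)\in\Omega_c$ to $(t_0,x)$, where $t_0=\max\{T,|x|/c\}$. The latter point lies on one of the rays or in the compact set $\{T\}\times[-cT,cT]$. Hence $I_z^0(t_0,x)$ has a uniform positive lower bound.
\end{proof}

\section{Uniformly positive entire solutions}\label{sec:entire}

\subsection{The entropy identity}

Let $(\bar u,\bar v,\bar w)$ be either $(u^*,v^*,w^*)$ or $(\tilde p,0,\tilde q)$. Define
\[
\Phi_1:=\frac{\bar u}{r_1}g\Big(\frac u{\bar u}\Big),\qquad
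\Phi_2:=\frac{\bar v}{r_2}g\Big(\frac v{\bar v}\Big),\qquad
\Phi_3:=\frac{a\bar w}{br_3}g\Big(\frac w{\bar w}\Big),
\]
with the convention that $\Phi_2:=v/r_2$ if $\bar v=0$. Write $(U,V,W):=(u-\bar u,v-\bar v,w-\bar w)$. Then
\begin{align*}
\Phi_1'(u)\,uF&=U(-U-kV+aW),\\
\Phi_2'(v)\,vG&=V(-hU-V+aW)+G(\bar u,\bar v,\bar w)\,v/r_2,\\
\Phi_3'(w)\,wH&=-aW(U+V)-(a/b)W^2.
\end{align*}
Adding these, we find
\begin{equation}\label{entropy}
\sum_{i=1}^3(\partial_t-d_i\partial_{xx})\Phi_i=G(\bar u,\bar v,\bar w)\frac v{r_2}-Q
-d_1\Phi_1''u_x^2-d_2\Phi_2''v_x^2-d_3\Phi_3''w_x^2,
\end{equation}
where $\Phi_i''\ge0$, and where
\[
Q:=U^2+(h+k)UV+V^2+\frac abW^2
\]
is positive definite because $0<h+k<2$.

The next lemma is essentially \cite[Lemmas 4.1--4.3]{DGGS}. We include a proof to show that it holds for every $b>0$.

\begin{lemma}\label{lem:liou}
Let $(u,v,w)$ be an entire solution with $\inf w>0$. Then $w\ge\beta$, and the solution is equal to
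\begin{itemize}
\item[(i)] $(0,0,1)$ if $u\equiv v\equiv0$;
\item[(ii)] $(\tilde p,0,\tilde q)$ if $v\equiv0$ and $\inf u>0$, and $(0,\tilde p,\tilde q)$ if $u\equiv0$ and $\inf v>0$;
\item[(iii)] $(u^*,v^*,w^*)$ if $\inf u>0$ and $\inf v>0$.
\end{itemize}
\end{lemma}

\begin{proof}
The bound $w\ge\beta$ and (i) follow by comparison with a logistic ODE started at a time $t_0\to-\infty$. By symmetry, it remains to treat the first case of (ii) and case (iii). Centre the entropy at the claimed equilibrium. The first term on the right of \eqref{entropy} then vanishes, and $Q\ge\gamma\sum\Phi_i$ for some $\gamma>0$. For small $\eta>0$, the bounded function $\mathcal E(t):=\int\sum\Phi_i\,e^{-\eta|x|}dx$ therefore satisfies
\[
\mathcal E'\le(\eta^2\max_i d_i-\gamma)\mathcal E\le-\gamma\mathcal E/2\quad\text{on }\R.
\]
Hence $\mathcal E\equiv0$.
\end{proof}

\subsection{A uniform lower bound}

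\begin{lemma}\label{lem:unif}
Let $\mathcal K$ be a compact set of parameters satisfying \eqref{par}. There is $m>0$ such that $u\ge m$ for every entire solution with parameters in $\mathcal K$, $\inf u>0$ and $\inf w>0$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of these solutions; it is invariant under translations. We show successively that $z=w$, $z=u+v$ and $z=u$ have a positive lower bound which is uniform on $\mathcal S$.

Consider a locally uniform limit of elements of $\mathcal S$, with convergent parameters, in which $z\equiv0$. By Lemmas~\ref{lem:w} and~\ref{lem:liou} and the bounds from the preceding steps, it is equal to $(0,0,0)$, $(0,0,1)$ and $(0,\tilde p,\tilde q)$, respectively. At that state, the growth rate of each species appearing in $z$ is positive, uniformly on $\mathcal K$. The proof of Lemma~\ref{lem:pers} thus gives $\ell,\ep,\gamma>0$, depending only on $\mathcal K$, such that each element of $\mathcal S$ satisfies
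\[
I_z^0(t,x)\ge\min\{\ep,e^{\gamma(t-t_0)}I_z^0(t_0,x)\}\quad\text{for all }t_0\le t,\ x\in\R.
\]
Since $\inf z>0$, letting $t_0\to-\infty$ yields $I_z^0\ge\ep$. So $z$ vanishes identically in no limit of elements of $\mathcal S$, and the uniform bound follows by compactness.
\end{proof}

\section{Lower bounds on the speeds: proof of Theorem~\ref{th:lower}}\label{sec:lower}

By Lemmas~\ref{lem:w} and~\ref{lem:liou}, every limit with $u+v\equiv0$ is equal to $(0,0,1)$. Since $\overline c_u,\overline c_v\le c_u^*$, this proves part (i) of Theorem~\ref{th:lower}.

\subsection{The first front}

\begin{proposition}\label{prop:first}
Let $0<c<c_u^*$. Any limit along $\Omega_c$ with $v\equiv0$ is equal to $(\tilde p,0,\tilde q)$, and any limit along $\Omega_c$ with $u\equiv0$ is equal to $(0,\tilde p,\tilde q)$. If $c_v^*<c_u^*$, then $u$ persists in $\Omega_c$.
\end{proposition}

\begin{proof}
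It suffices to consider $c$ close to $c_u^*$. We use Corollary~\ref{cor:pers}(a) with $s=\pm c$ and $E=(0,0,1)$. If $c_v^*=c_u^*$, it applies to $z=u+v$. If $c_v^*<c<c_u^*$, then $v\equiv0$ in every limit along the rays $\{|x|=ct\}$, so it applies to $z=u$. In both cases $u+v$ persists on these rays, and hence in $\Omega_c$ by Corollary~\ref{cor:pers}(b).

The same holds for any $c'\in(c,c_u^*)$. Thus every limit along $\Omega_c$ satisfies $\inf_{\R^2}(u+v)>0$, and Lemma~\ref{lem:liou}(ii) gives the first assertion. Finally, if $c_v^*<c<c_u^*$, we apply Corollary~\ref{cor:pers}(b) with $z=u$ and $E=(0,\tilde p,\tilde q)$.
\end{proof}

\subsection{The second front}

\begin{proposition}\label{prop:second}
For each $c\in(0,\cs)$, $v$ persists in $\Omega_c$.
\end{proposition}

\begin{proof}
We may take $c$ close to $\cs$. By Proposition~\ref{prop:first}, Corollary~\ref{cor:pers}(b) and reflection, it is enough to show that $v$ persists on the ray $\{x=ct\}$. If $\cs=c_v^{**}$, this follows from Corollary~\ref{cor:pers}(a) with $E=(\tilde p,0,\tilde q)$.

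Assume now that \eqref{nlp} holds. Set $s:=2d_2\ls<c_v^{**}$ and let $c\in(s,\cs)$. By \eqref{csharp} and \eqref{ident},
\begin{equation}\label{AB}
A:=\frac{(c_u^*)^2}{4d_2}-R_+=\ls(c_u^*-\cs),\qquad B:=R_--\frac{s^2}{4d_2}=\ls(\cs-s)>0.
\end{equation}
For $0<\delta<\min\{1,B,c_u^*-c\}$, put
\[
c_\pm:=c_u^*\pm\delta,\qquad\theta_\pm:=\frac{c-s}{c_\pm-s},\qquad\text{so that }0<\theta_+<\theta_-<1.
\]
Given a large time $t$, we follow the ray $x=c_+\tau$ until $\tau=\theta_+t$, and then move with speed $s$ up to the point $(t,ct)$. This path lies in $\Omega_{c_-}$ for $\theta_-t\le\tau\le t$. Fix $\ell$ so large that $d_2\pi^2/(4\ell^2)<\delta$ and that Lemma~\ref{lem:pers} applies with $z=v$, $\Omega=\Omega_{c_-}$, $E=(\tilde p,0,\tilde q)$ and $\gamma=B-\delta$. Below, $C$ denotes positive constants independent of $t$.

Near the ray $x=c_+\tau$, we have $G\to R_+$ by Theorem~\ref{th:lower}(i). So \eqref{avg} gives
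\[
I_v^{c_+}(\theta_+t,c_+\theta_+t)\ge C^{-1}\exp\Big\{-\Big(\frac{c_+^2}{4d_2}-R_++\delta\Big)\theta_+t\Big\}.
\]
At the corner of the path we use $I_v^s\ge C^{-1}I_v^{c_+}$. For $\theta_+t\le\tau\le\theta_-t$, the boundedness of $G$ and \eqref{avg} show that $I_v^s$ decays along the path at most at a rate $M$ which is independent of $\delta$. On the last part of the path we apply \eqref{grow}. Altogether, for large $t$,
\[
I_v^s(t,ct)\ge\min\{\ep,C^{-1}e^{\Gamma_\delta t}\},
\]
where
\[
\Gamma_\delta:=(B-\delta)(1-\theta_-)-M(\theta_--\theta_+)-\Big(\frac{c_+^2}{4d_2}-R_++\delta\Big)\theta_+.
\]
By \eqref{AB},
\[
\lim_{\delta\to0}\Gamma_\delta=\frac{B(c_u^*-c)-A(c-s)}{c_u^*-s}=\ls(\cs-c)>0.
\]
Choosing $\delta$ small, we conclude that $v$ persists on the ray.
\end{proof}

We have shown that $\underline c_v\ge\cs$. If $c_v^*<c_u^*$, then $\underline c_u\ge c_u^*$ by Proposition~\ref{prop:first}. If $c_v^*=c_u^*$, then $\cs=c_u^*$, and the same conclusion follows from Proposition~\ref{prop:second} with the predators exchanged. Part (ii) of Theorem~\ref{th:lower} is a consequence of Proposition~\ref{prop:first}. Finally, for $c<\cs$, all components of a limit along $\Omega_c$ have a positive infimum, so part (iii) follows from Lemma~\ref{lem:liou}(iii). This proves Theorem~\ref{th:lower}.

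\section{Upper bounds: proofs of Theorems~\ref{th:exact} and~\ref{th:close}}\label{sec:upper}

In this section we assume that $c_v^*<c_u^*$.

\subsection{Reduction to steep entire solutions}

\begin{definition}
An entire solution is \emph{steep with speed} $c>0$ if $\inf u>0$, $\inf w>0$, $v>0$, and there are $C>0$ and $\nu>c/(2d_2)$ such that
\begin{equation}\label{steep}
v(t,x)\le Ce^{-\nu(x-ct)}\quad\text{for all }t\le0,\ x\in\R.
\end{equation}
\end{definition}

\begin{proposition}\label{prop:reduc}
If $\cs<c<\overline c_v$, then there exists a steep entire solution with speed $c$.
\end{proposition}

\begin{proof}
\noindent{\bf First step: choice of constants.}
Up to a reflection, there is $c_1>c$ such that
\[
\ep_0:=\limsup_{t\to+\infty}\sup_{x\ge c_1t}v(t,x)>0.
\]
Note that $c<c_v^*$. Since $c>\cs$, \eqref{ident} allows us to choose $c'\in(c_v^*,c_u^*)$ with $\ls(c'-c)\le(c')^2/(4d_2)-R_+$. As $\ls\le c'/(2d_2)$, estimate \eqref{gauss} with speed $c'$ gives a constant $C_0$ such that
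\begin{equation}\label{far}
v(t,x)\le C_0e^{-\ls(x-ct)}\quad\text{for }t\ge0,\ x\ge c't.
\end{equation}
The polynomial $P(\lambda):=d_2\lambda^2-c\lambda+R_-$ is negative at $\ls$, hence also at its minimum point $c/(2d_2)$. Choose $\nu>c/(2d_2)$ and $\delta>0$ with $P(\ls)\le-\delta$ and $P(\nu)\le-\delta$. By Proposition~\ref{prop:first} and compactness, there are $\ep\in(0,\ep_0)$ and $T>0$ such that
\begin{equation}\label{Gsmall}
G\le R_-+\delta\quad\text{at every point of $\Omega_{c'}$ where $t\ge T$ and $v\le\ep$.}
\end{equation}

\noindent{\bf Second step: first crossing times.}
Let $n$ be so large that $n>(c'-c)T$ and $C_0e^{-\ls n}<\ep$. The function
\[
t\mapsto\max_{x\ge ct+n}v(t,x)
\]
is continuous on $[T,+\infty)$. It is smaller than $\ep$ at time $T$ by \eqref{far}, and it exceeds $\ep$ at some later time because $c_1>c$. Let $t_n>T$ be the first time at which it equals $\ep$, and let $x_n\ge ct_n+n$ satisfy $v(t_n,x_n)=\ep$. By \eqref{far} we have $x_n<c't_n$. In particular $t_n\to+\infty$.

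In the triangle $\{t\le t_n,\ ct+n\le x\le c't\}$ we have $t>T$ and $v\le\ep$. By \eqref{Gsmall}, $v$ is a subsolution there of $z_t=d_2z_{xx}+(R_-+\delta)z$. The function
\[
\ep e^{-\nu(x-ct-n)}+C_0e^{-\ls(x-ct)}
\]
is a supersolution, and it dominates $v$ on both lateral sides. The comparison principle and \eqref{far} therefore give
\begin{equation}\label{tail}
v(t,x)\le\ep e^{-\nu(x-ct-n)}+C_0e^{-\ls n}\quad\text{for }T\le t\le t_n,\ x\ge ct+n.
\end{equation}

\noindent{\bf Third step: passage to the limit.}
Let $(u_\infty,v_\infty,w_\infty)$ be a limit along $(t_n,x_n)$. Then $v_\infty(0,0)=\ep$. Since $x_n\ge ct_n+n$, \eqref{tail} gives $v_\infty\le\ep e^{-\nu(x-ct)}$ for $t\le0$ and $x\ge ct$. As $v_\infty\le a-1$, this proves \eqref{steep}. Finally $\inf w_\infty>0$ by Lemma~\ref{lem:w}, and $\inf u_\infty>0$ because $u$ persists in $\Omega_{c''}$ for $c'<c''<c_u^*$.
\end{proof}

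\subsection{A weighted Liouville theorem}

\begin{proposition}\label{prop:nosteep}
Let $0<\lambda\le\sqrt{R_-/d_2}$ satisfy \eqref{D}, and let $c>c_\lambda:=d_2\lambda+R_-/\lambda$. Then there is no steep entire solution with speed $c$.
\end{proposition}

\begin{proof}
Suppose that $(u,v,w)$ is such a solution, and note that $\lambda<c/(2d_2)<\nu$. Centre the entropy at $(\tilde p,0,\tilde q)$, so that $\Phi_2=v/r_2$ and the first term on the right of \eqref{entropy} is $R_-\Phi_2$.

The elementary inequality $g(\rho)\le(\rho-1)^2/(2\min\{\rho,1\})$ gives
\[
U^2\ge2r_1\min\{u,\tilde p\}\Phi_1,\qquad\frac abW^2\ge2r_3\min\{w,\tilde q\}\Phi_3.
\]
Moreover $Q\ge(1-(h+k)^2/4)U^2+(a/b)W^2$, $w\ge\beta$ and $\tilde q=1-b\tilde p>\beta$. Hence
\begin{equation}\label{diss}
Q\ge\gamma_1\Phi_1+\gamma_3\Phi_3,\qquad\text{with }\gamma_1,\gamma_3>0\text{ and }\gamma_3\ge2r_3\beta.
\end{equation}

We do not know that $U$ and $W$ decay as $x\to+\infty$, so the exponential weight must be truncated. Fix $\eta>0$ such that $\hat d_i\eta^2+c\eta\le\gamma_i/2$ for $i=1,3$. With $\xi:=x-ct$ and $L>0$, let
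\[
\psi(\xi):=\begin{cases}e^{\lambda\xi},&\xi\le L,\\ e^{\lambda L-\eta(\xi-L)},&\xi>L,\end{cases}
\qquad\mathcal E_L(t):=\int_\R(\Phi_1+\Phi_2+\Phi_3)\,\psi\,dx.
\]
The function $\mathcal E_L$ is bounded. Let $\omega:=\psi'/\psi$, which equals $\lambda$ for $\xi<L$ and $-\eta$ for $\xi>L$. Since $\psi'$ jumps downwards at $L$, we have $\psi''\le\omega^2\psi$ in the sense of distributions.

We next estimate the diffusion terms by an inequality of Hardy type. Let $(\rho,S)$ be either $(u/\tilde p,1+ab)$ or $(w/\tilde q,1/\tilde q)$, and write $\kappa:=\kappa(S)<1/2$. Since $\rho\le S$, we have $\kappa(\rho-1)^2\le g(\rho)$. Also $g(\rho)_x=(\rho-1)\rho_x/\rho$. Integrating by parts and completing the square,
\begin{align*}
\int\Big[g(\rho)_{xx}-\frac{\rho_x^2}{\rho^2}\Big]\psi
&=(1-2\kappa)\int g(\rho)_{xx}\psi-\int\Big[2\kappa\omega(\rho-1)\frac{\rho_x}{\rho}+\frac{\rho_x^2}{\rho^2}\Big]\psi\\
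&\le(1-2\kappa)\int\omega^2g(\rho)\psi+\kappa^2\int\omega^2(\rho-1)^2\psi\\
&\le(1-\kappa)\int\omega^2g(\rho)\psi.
\end{align*}
Combining this with \eqref{entropy} and \eqref{diss}, we obtain
\[
\mathcal E_L'\le\int\Big[\sum_{i=1,3}(\hat d_i\omega^2-c\omega-\gamma_i)\Phi_i+(d_2\omega^2-c\omega+R_-)\Phi_2\Big]\psi\,dx.
\]
For $\xi<L$, all three coefficients are at most $-(c-c_\lambda)\lambda$, by \eqref{D} and the identity $c_\lambda\lambda=d_2\lambda^2+R_-$. For $\xi>L$, the coefficient of $\Phi_i$ is at most $-\gamma_i/2$ for $i=1,3$. Hence there are constants $\gamma,C_1,C_2>0$, independent of $L$, such that for $t\le0$,
\[
\mathcal E_L'\le-\gamma\mathcal E_L+C_1\int_{\xi>L}v\psi\,dx\le-\gamma\mathcal E_L+C_2e^{(\lambda-\nu)L}.
\]
The last inequality uses \eqref{steep}. As $\mathcal E_L$ is bounded, integration over $(-\infty,0)$ yields
\[
\frac1{r_2}\int_{-\infty}^Lv(0,x)e^{\lambda x}dx\le\mathcal E_L(0)\le\frac{C_2}{\gamma}e^{(\lambda-\nu)L}.
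\]
Letting $L\to+\infty$, we get $v(0,\cdot)\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
Let $\lambda\in(0,\ls]$ satisfy \eqref{D}. Then $c_\lambda\ge\cs$. If $\overline c_v>c_\lambda$, Propositions~\ref{prop:reduc} and~\ref{prop:nosteep} contradict each other for $c\in(c_\lambda,\overline c_v)$. So $\overline c_v\le c_\lambda$. When $\lambda=\ls$, Theorem~\ref{th:lower} then gives $\underline c_v=\overline c_v=\cs$. Finally, if $\max\{d_1,d_3\}\le2d_2$, then $(\hat d_i-d_2)(\ls)^2\le d_2(\ls)^2\le R_-$, so \eqref{D} holds for $\lambda=\ls$.
\end{proof}

\subsection{Arbitrary diffusivities}

\begin{proof}[Proof of Theorem~\ref{th:close}]
Let the parameters lie in a compact set $\mathcal K$, and let $m$ be given by Lemma~\ref{lem:unif}. A steep entire solution with speed $c$ satisfies $u\ge m$. Hence
\[
G\le R_m:=R_+-r_2hm.
\]
Let $\lambda:=c/(2d_2)<\nu$. By \eqref{steep} and the boundedness of $v$, we have $v\le Ce^{-\lambda(x-ct)}$ for all $t\le0$ and some constant $C$. Comparison from a time $t_0<0$ gives
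\[
v(0,x)\le Ce^{-\lambda x}\exp\Big\{\Big(\frac{c^2}{4d_2}-R_m\Big)t_0\Big\}.
\]
Since $v>0$, letting $t_0\to-\infty$ shows that $c\le2\sqrt{d_2R_m}$. By Proposition~\ref{prop:reduc},
\[
\overline c_v\le\max\big\{\cs,2\sqrt{d_2R_m}\big\}<c_v^*.
\]
Now $c_v^*-2\sqrt{d_2R_m}$ has a positive lower bound on $\mathcal K$. On the other hand, $c_v^*-\cs$ is continuous on $\mathcal K\cap\{c_u^*\ge c_v^*\}$ and vanishes where $c_u^*=c_v^*$. The maximum above is therefore $\cs$ when $c_u^*-c_v^*$ is small. Together with Theorem~\ref{th:lower}, which also covers the case $c_u^*=c_v^*$, this completes the proof.
\end{proof}

\section{Counter-example: proof of Theorem~\ref{th:counter}}\label{sec:counter}

When $d_1$ is large, the loss of $u$ caused by $v$ is felt far ahead of the front of $v$, and this accelerates the front. We express this by a subsolution.

Write $\alpha:=a-1$, $\sigma:=(1-h)\alpha$ and $\zeta:=\alpha-u\in[0,\alpha]$. Assume that $2b\alpha<1$. Comparison with a logistic ODE gives $1-3b\alpha\le w\le1$ for large $t$. For such $t$,
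\begin{equation}\label{coop}
\begin{cases}
\zeta_t\ge d_1\zeta_{xx}+r_1(\alpha-\zeta)(kv-\zeta),\\
v_t\ge d_2v_{xx}+r_2v(\sigma-3ab\alpha+h\zeta-v).
\end{cases}
\end{equation}
This system is cooperative for $\zeta\le\alpha$ and $v\ge0$.

\smallskip
\noindent{\bf First step: the profiles.}
All objects chosen in this step are independent of $b,d_1,d_3,r_3$. Let $K:=1+\sqrt{r_1\alpha}$, so that $K^2-K\ge r_1\alpha$. Fix a nonincreasing function $\Psi$ which is $C^2$ on $(-\infty,1]$, constant on $(-\infty,-1]$, and equal to $\max\{e^{-Ky}-e^{-K},0\}$ for $y\ge0$. Let $N:=\sup_{y\le0}(\Psi+|\Psi'|+|\Psi''|)$, and choose $\delta>0$ with
\begin{equation}\label{delta}
\delta N\le\min\{k\sigma/4,\ r_1\alpha k\sigma/8\}.
\end{equation}
Set $\delta_1:=\delta\Psi(1/2)>0$ and $\sigma_1:=\sigma+h\delta_1/2$, and fix
\[
c_0\in\big(2\sqrt{d_2r_2\sigma},\,2\sqrt{d_2r_2\sigma_1}\big).
\]
As in~\cite{AW}, consider the decreasing solution of
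\[
d_2Y''+c_0Y'+r_2Y(\sigma_1-Y)=0,\qquad Y(-\infty)=\sigma_1,\quad Y(0)=\sigma_1/2.
\]
Its derivative cannot vanish while $0<Y<\sigma_1$, and the origin is a focus of this ODE. Thus $Y$ reaches $0$ at some finite $\ell>0$. We extend it by $0$ on $[\ell,+\infty)$.

\smallskip
\noindent{\bf Second step: the subsolution.}
Let $d_1\ge D_0:=\max\{c_0^2,4\ell^2,2d_2r_2/r_1\}$ and define $Z(\xi):=\delta\Psi(\xi/\sqrt{d_1})$. Then $0\le Z\le k\sigma/4\le\alpha/2$. Away from $\xi=\sqrt{d_1}$ we have
\[
d_1Z''+c_0Z'\ge\delta(\Psi''-|\Psi'|)(\xi/\sqrt{d_1}).
\]
For $\xi>0$, the right-hand side is at least $r_1\alpha Z$. For $\xi\le0$, it is at least $-\delta N$, while $Y\ge\sigma/2$ gives $r_1(\alpha-Z)(kY-Z)\ge r_1\alpha k\sigma/8$. By \eqref{delta}, in both cases
\[
d_1Z''+c_0Z'+r_1(\alpha-Z)(kY-Z)\ge0.
\]
Next, $Z\ge\delta_1$ on $(-\infty,\ell]$. So if $3ab\alpha\le h\delta_1/2$, then
\[
d_2Y''+c_0Y'+r_2Y(\sigma-3ab\alpha+hZ-Y)\ge0\quad\text{for }\xi\ne\ell.
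\]
The corners of $Z$ and $Y$ are convex. Hence $(Z,Y)(x-c_0t)$ is a generalized subsolution of the system associated with \eqref{coop}.

\smallskip
\noindent{\bf Third step: comparison.}
As $b\to0$,
\begin{gather*}
\alpha-u^*\to\frac{k\sigma}{1-hk}>\frac{k\sigma}4\ge\sup Z,\\
v^*\to\frac{\sigma}{1-hk}>\sigma+\frac{hk\sigma}8\ge\sigma_1=\sup Y.
\end{gather*}
Choose $b_0$ so small that, for $b\le b_0$, the previous conditions on $b$ hold, $\alpha-u^*>\sup Z$ and $v^*>\sup Y$. By Theorem~\ref{th:lower}(iii), there is $T$ such that \eqref{coop} holds for $t\ge T$, and
\[
\zeta\ge\sup Z,\qquad v\ge\sup Y\qquad\text{on }[T,+\infty)\times[0,\sqrt{d_1}].
\]
Both profiles vanish for $\xi\ge\sqrt{d_1}$. The comparison principle on $\{t\ge T,\ x\ge0\}$ therefore gives $v(t,x)\ge Y(x-c_0(t-T))$. In particular $v\ge\sigma_1/2$ for $0\le x\le c_0(t-T)$. The same argument applies for $x\le0$, so $\underline c_v\ge c_0$.

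Finally, $d_1r_1\ge2d_2r_2$ means that $c_u^*\ge\sqrt2\,c_v^*$, so \eqref{nlp} fails. Hence
\[
\cs=c_v^{**}=2\sqrt{\frac{d_2r_2\sigma}{1+ab}}<c_0,
\]
and Theorem~\ref{th:counter} is proved. \qed

\end{document}
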